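\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,paralist}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Dimh}{{\rm Dim}_{_{\rm H}}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\boldsymbol{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline{\lambda}}
\newcommand{\hi}{\overline{\lambda}}
\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\numberwithin{equation}{section}

\title{\bf The exact macroscopic dimension of the peaks\\
of nonlinear stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

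\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\dot u=\frac12u''+\sigma(u)\xi$, where $\xi$ is space-time white
noise. Khoshnevisan, Kim, and Xiao (2018) studied the macroscopic Hausdorff
dimension of the set where $u(t,x)>\e^{\beta t}$, with time stretched by
$t\mapsto\e^{t/\vartheta}$. They found non-matching bounds for large $\beta$ and
small $\vartheta$. Under the same hypotheses we prove that the dimension equals
$\max\{1,2-\vartheta I(\beta)\}$ for all $\beta$ and $\vartheta$, where $I$ is a
continuous tail exponent that depends only on $\sigma$. We bound $I$ explicitly,
and we determine it when $\sigma(z)/z$ converges at infinity. In that case $I$
follows the $3/2$-power law of the KPZ equation above a critical level, and is
affine between zero and that level.
\end{abstract}

\section{Introduction}

\subsection{The main result}

Consider the stochastic heat equation
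\begin{equation}\label{SHE}
 \dot u(t,x)=\tfrac12u''(t,x)+\sigma(u(t,x))\xi(t,x)\qquad[t>0,\ x\in\R],
\end{equation}
driven by a standard space-time white noise $\xi$. The initial function $u_0$ is
nonrandom, measurable and bounded, with $\inf u_0>0$. The coefficient $\sigma$ is
Lipschitz, vanishes at zero, and satisfies the intermittency condition
\begin{equation}\label{interm}
 \ell:=\inf_{z>0}|\sigma(z)|/z>0.
\end{equation}
These assumptions are in force throughout. Define the set of peaks of level
$\beta$, and the stretching with factor $\vartheta>0$, by
\[
 \mathscr{P}(\beta):=\left\{(x,t)\in\R\times(\e,\infty):\
 u(t,x)>\e^{\beta t}\right\},\qquad
 S_\vartheta(x,t):=\left(x,\e^{t/\vartheta}\right).
\]
Write $\Dimh$ for the macroscopic Hausdorff dimension of Barlow and Taylor
\cite{BT1,BT2}. Khoshnevisan, Kim, and Xiao \cite[Theorem 1.1]{KKX} proved that,
for some constants $A>a>0$ and $b,\eps>0$,
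\begin{equation}\label{KKX}
 2-A\beta^{3/2}\vartheta\le\Dimh[S_\vartheta(\mathscr{P}(\beta))]
 \le2-a\beta^{3/2}\vartheta\qquad\text{a.s.,}
\end{equation}
provided that $\beta>b$ and $\vartheta<\eps\beta^{-3/2}$. We replace \eqref{KKX} by
an identity that holds for all values of the parameters.

\begin{theorem}\label{th:main}
For every $\beta\in\R$, the number
\begin{equation}\label{I}
 I(\beta):=\liminf_{t\to\infty}\,-t^{-1}\log\P\left\{u(t,x)>\e^{\beta t}\right\}
\end{equation}
depends neither on $x$ nor on $u_0$. The function $I$ is finite and locally
Lipschitz on $\R$, and is positive and strictly increasing on $[0,\infty)$. With
probability one,
\[
 \Dimh[S_\vartheta(\mathscr{P}(\beta))]=\max\{1\,,2-\vartheta I(\beta)\}
 \qquad\text{simultaneously for all $\beta\in\R$ and $\vartheta>0$.}
\]
\end{theorem}

Thus there is a critical stretch factor: the peaks of positive level take
infinitely many dimensions when $\vartheta<1/I(0)$, and all have dimension one
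otherwise. We do not assert that \eqref{I} is a limit. The lower limit appears
because $\Dimh$ is decided by the most favorable scales.

The next two results describe $I$. Let $\lo$ and $\hi$ be the lower and upper limits
of $|\sigma(z)|/z$ as $z\to\infty$, and set
\[
 J_\lambda(\beta):=\frac{4\sqrt2}{3\lambda^2}
 \left(\beta+\frac{\lambda^4}{24}\right)^{3/2}\qquad[\lambda>0,\ \beta\ge0].
\]

\begin{theorem}\label{th:bounds}
For every $\beta\ge0$,
\[
 \min_{\ell\le\lambda\le\hi}J_\lambda(\beta)\le I(\beta)
 \le\max\left\{J_{\lo}(\beta)\,,J_{\hi}(\beta)\right\}.
\]
In particular, $J_{\hi}(\beta)\le I(\beta)\le J_{\lo}(\beta)$ when
$\beta\ge\hi^4/12$.
\end{theorem}

It follows that \eqref{KKX} holds with $a=4\sqrt2/(3\hi^2)$ and any
$A>4\sqrt2/(3\lo^2)$. If $\lo=\hi=\lambda$, then the two bounds agree for
$\beta\ge\lambda^4/12$. At lower levels there can be a phase transition.

\begin{theorem}\label{th:explicit}
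Suppose that $|\sigma(z)|/z\to\lambda$ as $z\to\infty$. Then there is a unique
$k_\sigma\in[1/\sqrt3,1)$ such that $\lambda^4(k_\sigma-k_\sigma^3)/24=I(0)$. With
$\beta_\sigma:=\lambda^4(3k_\sigma^2-1)/24\in[0,\lambda^4/12)$,
\begin{equation}\label{phase}
 I(\beta)=\begin{cases}
 I(0)+k_\sigma\beta&\text{if $0\le\beta\le\beta_\sigma$},\\
 J_\lambda(\beta)&\text{if $\beta\ge\beta_\sigma$}.\end{cases}
\end{equation}
If, in addition, $|\sigma(z)|/z\to\ell$ either as $z\downarrow0$ or as
$z\to\infty$, then $I(0)=\ell^4/(36\sqrt3)$.
\end{theorem}

The dimension is therefore explicit for all $\beta\ge0$ whenever $|\sigma(z)|/z$ is
monotone, for instance when $\sigma$ is convex or concave on $[0,\infty)$. Among such
coefficients, the affine phase is present exactly when $\ell<\lambda$. For the
parabolic Anderson model $\sigma(z)=z$ we obtain
\[
 \Dimh[S_\vartheta(\mathscr{P}(\beta))]=
 \max\left\{1\,,2-\tfrac{4\sqrt2}{3}\,\vartheta
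 \left(\beta+\tfrac1{24}\right)^{3/2}\right\}\qquad\text{a.s.}
 \qquad[\beta\ge0,\ \vartheta>0].
\]

The number $I(0)$ also measures the valley around the origin. Fix $h>0$ and let
$\mathscr{L}(t):=\sup\{r>0:\sup_{|x|\le r}u(t,x)\le h\}$, where
$\sup\varnothing:=0$.

\begin{corollary}\label{co:valley}
With probability one, $\liminf_{t\to\infty}t^{-1}\log\mathscr{L}(t)=I(0)>0$.
\end{corollary}

When $\sigma$ is linear, the identity $I=J_\lambda$ is a theorem of Ghosal and Lin
\cite{GL}, who built on the work of Das and Tsai \cite{DT} for Dirac initial data.
Khoshnevisan, Kim, and Mueller \cite[\S1]{KKM} suggested that these sharp tails
might be inserted in the proof of \eqref{KKX}, so the linear case of our formula was
to be expected. The methods of \cite{DT,GL} use exact formulas and linearity, and
most of our work is needed because $\sigma$ is nonlinear. It is also shown in
\cite{KKM}, for $u_0\equiv1$, that $\log\mathscr{L}(t)$ grows at least like
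$t^{1/3}$, and the possibility is raised there that the lower limit in Corollary
\ref{co:valley} vanishes when $\sigma(z)=z$. Its value is in fact $1/(36\sqrt3)$.

Macroscopic dimensions of related sets have been studied by several authors. See
\cite{KKX1} for the spatial peaks at a fixed time, Das and Ghosal \cite{DG} for the
temporal peaks of the KPZ equation, and Ghosal and Yi \cite{GY1,GY2} for the valleys
of the linear equation and for time-independent noise. We know of no earlier
improvement of \eqref{KKX}.

\subsection{An outline of the proofs}

At time $t\approx\vartheta n$, an interval of length $\e^n$ should contain about
$\e^{n(1-\vartheta I(\beta))}$ peaks of level $\beta$. The map $S_\vartheta$ turns a
peak that lasts one unit of time into a segment whose length is of order $\e^n$.
This suggests the dimension $2-\vartheta I(\beta)$. Two facts are needed to justify
the count.

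The first is that the supremum and the infimum of $u$ over a unit space-time square
have the same tail exponent, and that this exponent is continuous. We obtain this
from estimates that are uniform over all rescalings $\sigma(H\,\cdot)/H$ of the
coefficient.

The second is that constant initial functions all give the same exponent, so that a
general $u_0$ can be squeezed between two of them. This is the main difficulty. A
peak at time $t$ can feel the initial function on an interval whose length is of
order $t$. Raising the solution on all of that interval has a probability cost of
the same exponential order as the peak itself. We use dissipation instead. After a
time $\eps t$, the solution with the higher initial value is small outside a few
intervals. A covering argument shows that the lower solution can reproduce this
profile at a cost that is comparable to the cost that the higher solution paid for
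it. An extremal argument then shows that the latter cost is negligible as
$\eps\downarrow0$.

For Theorem \ref{th:bounds}, comparison with linear equations in the convex order
yields, at each height, one way to grow at speed at least $\beta$ and one way to grow
at speed at most $\beta$. We alternate between the two. The affine phase of Theorem
\ref{th:explicit} comes from peaks that first wait at a low height, at cost $I(0)$
per unit time, and then grow at speed $\beta_\sigma$. A renewal inequality for
fractional moments shows that nothing is cheaper.

\subsection{A brief outline of the paper}

Section 2 contains the definition of $\Dimh$ and a geometric lemma. Theorem
\ref{th:main} and Corollary \ref{co:valley} are proved in \S3, and Theorems
\ref{th:bounds} and \ref{th:explicit} in \S4. The constants that keep their values
from one proof to the next are listed after the bibliography.

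\section{Macroscopic dimension}

For $n\ge1$ let $\cS_n:=(-\e^n,\e^n]^2\setminus(-\e^{n-1},\e^{n-1}]^2$. Given
$E\subseteq\R^2$ and $\rho>0$, let $\nu^n_\rho(E)$ be the infimum of
$\sum_i(r_i/\e^n)^\rho$ over all covers of $E\cap\cS_n$ by upright squares with sides
$r_i\ge1$. Then
\[
 \Dimh(E):=\inf\Big\{\rho>0:\ \sum_{n\ge1}\nu^n_\rho(E)<\infty\Big\}.
\]
Equivalent definitions can be found in \cite{BT2} and \cite[\S2]{KKX}.

\begin{lemma}\label{lem:geom}
Let $E\subseteq\R^2$, $b>0$, and $\alpha\in(0,1)$.
\begin{compactenum}[\rm(a)]
\item Suppose that $E\supseteq X_n\times Y_n$ for infinitely many $n$, where
$Y_n\subseteq(\e^{n-1},\e^n]$ is an interval of length at least $b\e^n$, and $X_n$
meets every closed subinterval of $[0,\e^n]$ of length $\e^{\alpha n}$. Then
$\Dimh(E)\ge2-\alpha$.
\item If $E\supseteq X\times\{y\}$ for a set $X$ of positive integers that has
positive density, then $\Dimh(E)\ge1$.
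\end{compactenum}
\end{lemma}

\begin{proof}
If a measure $\mu$ on $E\cap\cS_n$ gives mass at most $2r^\rho$ to every square of
side $r\ge1$, then $\nu^n_\rho(E)\ge\frac12\e^{-n\rho}\mu(\cS_n)$.

For (a), choose one point of $X_n$ in each interval
$[2i\e^{\alpha n},(2i+1)\e^{\alpha n}]\subseteq[0,\e^n]$, where $i\in\Z$. Let $\mu$ be
the product of counting measure on these points and Lebesgue measure on $Y_n$. Its
total mass is at least $\frac b3\e^{(2-\alpha)n}$ for large $n$. A square of side
$r\ge1$ has mass at most $r[1+(r\wedge\e^n)\e^{-\alpha n}]\le2r^{2-\alpha}$. Hence
$\nu^n_{2-\alpha}(E)\ge b/6$ infinitely often.

For (b), take $\rho=1$ and let $\mu$ be counting measure on
$(X\times\{y\})\cap\cS_n$. Its total mass is of order $\e^n$.
\end{proof}

\section{Proof of Theorem \ref{th:main} and Corollary \ref{co:valley}}

\subsection{Notation and known facts}

We may assume that $\sigma>0$ on $(0,\infty)$, after replacing $(\sigma,\xi)$ by
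$(-\sigma,-\xi)$ if necessary. Let $L$ be the Lipschitz constant of $\sigma$. Denote
by $\Sigma$ the class of all $L$-Lipschitz functions that vanish at zero and are at
least $\ell z$ at every $z\ge0$. Constants $C,C_1,C_2,\ldots$ depend only on
$(\ell,L)$, and $C$ may change from line to line. Any further dependence is
displayed, as in $C(k)$.

An initial function $f$ or $g$ is always nonnegative, measurable, and of at most
exponential growth. We write $u^{(f)}$ for the solution that starts from $f$, and
$v^{(f)}_\lambda$ for that solution when the coefficient is $z\mapsto\lambda z$. If
$c>0$ is a constant and $D$ is an interval, then $u^{(c,D)}$ is the solution that
starts from $c$ and is driven by $\1_D(x)\xi(t,x)$. These localized solutions are
independent for disjoint intervals. Finally, $p_t$ is the heat kernel, $\{\cF_t\}$ is
the filtration of the noise, $\|\cdot\|_k$ is the norm of $L^k(\P)$, and
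\[
 Q(t,x):=[t,t+1]\times[x,x+1],\qquad m(f):=\int_0^1f(y)\,\d y.
\]
For every $H>0$,
\begin{equation}\label{scale}
 H^{-1}u^{(Hf)}\text{ is the solution from $f$ with coefficient }
 \sigma_H:=H^{-1}\sigma(H\,\cdot)\in\Sigma.
\end{equation}
We use the following published results.

\begin{itemize}
\item[\bf F1.] (\cite{CD,CH,Mueller,Shiga}.) The solution $u^{(f)}$ is unique,
nonnegative, continuous for $t>0$, and Markov. Its mean is $p_t*f$, and
$\|u^{(f)}(t,x)\|_k$ grows at most exponentially in $|x|$, locally uniformly in $t$.
If $f\le g$, then $u^{(f)}\le u^{(g)}$. When $c$ is constant, $u^{(c)}$ is stationary
in space.

\item[\bf F2.] (Chen and Kim \cite[Theorem 1.5]{CK}, extending \cite{CFG,JKM}.) Let
$u_1,u_2$ start from the same function and have Lipschitz coefficients that vanish at
zero and satisfy $0\le\sigma_1\le\sigma_2$ on $\R_+$. Then
$\E F(u_1(t,x))\le\E F(u_2(t,x))$ for every nonnegative convex $F\in C^2(\R_+)$ whose
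derivative has polynomial growth. By approximation this covers $(z-K)_+$, and also
$z^k$ for $k\ge1$ or $k<0$. Since the means agree, the reverse inequality holds for
$z\wedge K$ and for $z^k$ with $0<k<1$.

\item[\bf F3.] (Chen, Khoshnevisan, Nualart, and Pu \cite[Theorem A.4]{CKNP}.) The
field $u^{(c)}$ is associated, because $\sigma(u^{(c)})\ge0$. In particular, by
continuity, $\P(\bigcap_iE_i)\ge\prod_i\P(E_i)$ for finitely many events of the form
$E_i=\{u^{(c)}(t,\cdot)\ge y_i\text{ on }D_i\}$, where the $D_i$ are compact
intervals.

\item[\bf F4.] (Ghosal and Lin \cite[Theorem 1.1]{GL}, after rescaling.) For $k>0$
and $\beta\ge0$, as $t\to\infty$,
\[
 \frac1t\log\E\big[v_\lambda^{(1)}(t,0)^k\big]\to
 \Lambda_\lambda(k):=\frac{\lambda^4(k^3-k)}{24},\qquad
 \frac1t\log\P\big\{v_\lambda^{(1)}(t,0)>\e^{\beta t}\big\}\to-J_\lambda(\beta).
\]
Here $J_\lambda(\beta)=\max_{k>0}[k\beta-\Lambda_\lambda(k)]$, and the maximum is at
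$k=(\frac13+8\beta/\lambda^4)^{1/2}$.

\item[\bf F5.] Let $Z$ solve the linear equation with coefficient $\lambda z$ and
initial measure $\delta_0$. Then $v_\lambda^{(f)}(t,x)$ has the law of
$\int Z(t,y)f(x-y)\,\d y$ \cite[\S1.1]{GL}. The law of $Z(t,y)/p_t(y)$ does not depend
on $y$ \cite[Proposition 1.4]{ACQ}, and each of its negative moments is locally
bounded in $t>0$ (Moreno Flores \cite{MF}).
\end{itemize}

\subsection{Moment and growth estimates}

The four lemmas of this subsection hold uniformly over $\sigma\in\Sigma$. The first
is a variant of the moment bounds of \cite{CD,FK,Huang}. Its second case is a form
of the localization of Conus, Joseph, and Khoshnevisan \cite{CJK}. For a unit square
$Q$, let $|w|_Q$ be the sum of $\sup_Q|w|$ and the H\"older seminorm of order $1/8$ of
$w$ on $Q$. Let $\tilde u$ denote the solution with a second coefficient
$\tilde\sigma\in\Sigma$.

\begin{lemma}\label{lem:mom}
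Let $(w,h)$ be one of the following pairs:
\begin{compactenum}[\rm(i)]
\item $w=u^{(f)}-u^{(g)}$ and $h=|f-g|$;
\item $w=u^{(c)}-u^{(c,D)}$ and $h=c\1_{\R\setminus D}$;
\item $w=u^{(f)}-\tilde u^{(f)}$ and $h=\eps(1+f)$, where
$|\sigma(z)-\tilde\sigma(z)|\le\eps(1+z)$ on $\R_+$;
\item $w=u^{(f)}-\tilde u^{(f)}$ and $h\equiv\eps$, where $f\le1$ and
$|\sigma(z)-\tilde\sigma(z)|\le\eps(1+z^2)$ on $\R_+$.
\end{compactenum}
Then, for all $k\ge1$ and $x\in\R$,
\begin{align}
 \|w(t,x)\|_k&\le\e^{Ck^2(t+1)}(p_t*h)(x)&&[t>0],\label{pt}\\
 \big\|\,|w|_{Q(t,x)}\big\|_k&\le\e^{Ck^2t}\int_\R\e^{-(x-z)^2/(12t)}h(z)\,\d z
 &&[t\ge1].\label{sup}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat $k\ge32$. In each case $|w(0,\cdot)|\le h$ and
$\dot w=\frac12w''+\Phi\xi$ in the mild sense, where
\begin{equation}\label{Phi}
 \|\Phi(s,y)\|_k\le L\|w(s,y)\|_k+\e^{Ak^2(s+1)}(p_s*h)(y)
\end{equation}
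for some $A=A(\ell,L)$. In case (i) the last term is not needed. In the other cases
\eqref{Phi} follows from \eqref{pt} for case (i) with $g=0$. In case (ii) we also use
$h\le2p_s*h$.

The identity $p_{t-s}(x-y)p_s(y-z)=p_t(x-z)p_{s(t-s)/t}(y-z-\frac st(x-z))$ and
Minkowski's inequality give
\[
 \int_\R[p_{t-s}(x-y)(p_s*h)(y)]^2\,\d y\le
 [(p_t*h)(x)]^2\left(s^{-1/2}+(t-s)^{-1/2}\right).
\]
Let $\varphi(t):=\sup_x\|w(t,x)\|_k^2/[(p_t*h)(x)]^2$. We may assume that $\varphi$ is
locally bounded, by adding $\eta\e^{\mu|x|}$ to $h$ with $\mu$ large, and letting
$\eta\downarrow0$ at the end. By the Burkholder--Davis--Gundy inequality,
\[
 \varphi(t)\le2+Ck\int_0^t\left(s^{-1/2}+(t-s)^{-1/2}\right)
 \left(\varphi(s)+\e^{2Ak^2(s+1)}\right)\d s.
\]
We have $\int_0^t\e^{-\alpha(t-s)}(s^{-1/2}+(t-s)^{-1/2})\,\d s\le2\sqrt{\pi/\alpha}$.
Taking $\alpha$ to be a large multiple of $k^2$, we find that
$\varphi(t)\le(4+\e^{2Ak^2})\e^{\alpha t}$. This proves \eqref{pt}.

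Next restart the mild equation at time $t-\frac12$. Only kernels $p_r$ with
$r\le\frac32$ then occur on $Q(t,x)$, and the usual $L^2$ bounds on their increments
remain true with the weight $\e^{(x-z)^2/4}$. Thus, for $(s,y),(s',y')\in Q(t,x)$, the
norm $\|w(s,y)-w(s',y')\|_k$ is at most
\[
 C\sqrt k\left(|s-s'|^{1/4}+|y-y'|^{1/2}\right)
 \sup_{t-\frac12\le r\le t+1}\ \sup_{z\in\R}\e^{-(x-z)^2/8}
 \left(\|w(r,z)\|_k+\|\Phi(r,z)\|_k\right).
\]
For these $r$,
$\e^{-(x-z)^2/8}p_r(z-z')\le\e^{-(x-z')^2/(2r+8)}\le\e^{-(x-z')^2/(12t)}$. Now
\eqref{sup} follows from \eqref{pt}, \eqref{Phi}, and Kolmogorov's continuity
theorem, whose constant is uniform in $k\ge32$.
\end{proof}

The second lemma says that local mass spreads with high probability.

\begin{lemma}\label{lem:spread}
There is a constant $C_1\ge\ell^4$ such that, if $m(f)>0$, $t\ge1$, $x\in\R$, and
$\eps>0$, then
\[
 \P\Big\{\inf_{Q(t,x)}u^{(f)}\le\eps\,m(f)\,\e^{-C_1(t+x^2/t)}\Big\}\le\eps.
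\]
\end{lemma}

\begin{proof}
Let $\psi(t)$ be the least constant such that
$\E[v_L^{(g)}(t,y)^{-34}]\le\psi(t)[(p_t*g)(y)]^{-34}$ for all $y$ and all nonzero
$g$. By F5 and Jensen's inequality, $\psi$ is bounded on $[1,2]$. Moreover,
$\psi(s+t)\le\psi(s)\psi(t)$. To see this, condition on $\cF_s$ and apply Jensen's
inequality to the probability density
$z\mapsto p_t(y-z)(p_s*g)(z)/(p_{s+t}*g)(y)$. Hence $\psi(t)\le\e^{Ct}$ for $t\ge1$.

By F1 and \eqref{scale} we may assume that $f$ vanishes off $[0,1]$ and $m(f)=1$.
Write $U:=u^{(f)}$ and $Q:=Q(t,x)$. Then F2 gives
$\|1/U\|_{34}\le\e^{C(t+x^2/t)}$ at every point of $Q$, and \eqref{sup} gives
$\|\,|U|_Q\|_{32}\le\e^{Ct}$.

Let $\mu:=\inf_QU$. We may suppose that $\mu>0$, by adding to $U$ a small constant
that is sent to zero afterward. We have $U\le2\mu$ within distance $(\mu/|U|_Q)^8$ of
a minimum point, and hence on a part of $Q$ of area at least
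$\frac14(\mu/|U|_Q)^{16}$. Therefore
\[
 \mu^{-1}\le2^{19}\,|U|_Q^{16}\iint_QU^{-17}.
\]
The Cauchy--Schwarz inequality yields $\E(\mu^{-1})\le\e^{C_1(t+x^2/t)}$, and Markov's
inequality finishes the proof.
\end{proof}

The third lemma bounds the cost of growth. Its proof uses the eigenfunction method
that is familiar from blow-up problems; compare \cite{BG}.

\begin{lemma}\label{lem:grow}
There is a constant $C_2$ such that, if $m(f)>0$, $t\ge2$, and $r\ge1$, then
\[
 \P\Big\{\inf_{Q(t,0)}u^{(f)}>\e^{r^2t}m(f)\Big\}\ge\e^{-C_2r^3t}.
\]
\end{lemma}

\begin{proof}
Assume that $m(f)=1$, and let $k\ge2$ be an integer. Some subinterval of $[0,1]$ of
length $1/k$ carries mass at least $1/k$. Let $y_0$ be its center. Decrease $f$ so
that it is supported there and has integral $1/k$. The function
\[
 \phi(y):=\cos^4\left(\tfrac\pi2k(y-y_0)\right)\1_{\{|y-y_0|\le1/k\}}
\]
is of class $C^2$, satisfies $\phi''\ge-\pi^2k^2\phi$, and is at least $\frac14$ on the
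support of $f$. Let $X_s:=\int\phi(y)u^{(f)}(s,y)\,\d y$. By the weak form of
\eqref{SHE}, $X$ is a semimartingale whose drift is at least $-\frac12\pi^2k^2X_s$. By
the Cauchy--Schwarz inequality,
\[
 \frac{\d\langle X\rangle_s}{\d s}=\int\phi^2(y)\sigma^2(u^{(f)}(s,y))\,\d y
 \ge\tfrac12\ell^2kX_s^2.
\]
Set $q:=1+(1+28\ell^{-2})k$. It\^o's formula gives
\[
 \frac{\d}{\d s}\E(X_s^q)\ge
 q\left[\tfrac14(q-1)\ell^2k-\tfrac12\pi^2k^2\right]\E(X_s^q)\ge2qk^2\E(X_s^q).
\]
Take $s:=t-1\ge1$. Then $\|X_s\|_q\ge\e^{2k^2s}/(4k)\ge2\e^{k^2s}$, while
$\|X_s\|_{2q}\le\e^{Ck^2t}$ by \eqref{pt}. The Paley--Zygmund inequality yields
\[
 \P\big\{X_s\ge\e^{k^2s}\big\}\ge
 \tfrac14\left(\|X_s\|_q/\|X_s\|_{2q}\right)^{2q}\ge\e^{-Ck^3t}.
\]
On this event $u^{(f)}(s,\cdot)$ has mass at least $\frac13\e^{k^2t/2}$ in one of
$[-1,0]$, $[0,1]$, and $[1,2]$. By Lemma \ref{lem:spread}, with conditional
probability at least $\frac12$ the infimum over $Q(t,0)$ exceeds
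$\frac16\exp(\frac12k^2t-2C_1)$. Choose $k:=\lceil Cr\rceil$ with $C$ large.
\end{proof}

The last lemma compares suprema with infima. As in \cite{KKM}, the height of a peak
is controlled through mass.

\begin{lemma}\label{lem:harnack}
If $f\le c$, then for all $t,k\ge1$, $x\in\R$, and $\rho,y>0$,
\begin{equation}\label{harnack}
 \P\Big\{\sup_{Q(t,x)}u^{(f)}>\rho y\Big\}\le
 6t^2\sup_{z\in\R}\P\Big\{\inf_{Q(t,z)}u^{(f)}>y\Big\}
 +\frac{C(k)}{\rho^k}+\frac{Cc}{y}\,\e^{-t^2}.
\end{equation}
Moreover, for $t\ge1$ and $0<k\le1$,
\begin{equation}\label{harnack2}
 \E\Big[\Big(\sup_{Q(t,0)}u^{(c)}\Big)^k\Big]\le C(k)\,\E\big[u^{(c)}(t,0)^k\big].
\end{equation}
\end{lemma}

\begin{proof}
For $j\in\Z$ let $m_j$ be the mass of $u^{(f)}(t-1,\cdot)$ in $[x+j,x+j+1]$, and set
$A:=2\e^{C_1}$. By \eqref{sup} and Lemma \ref{lem:spread}, for all $k>0$,
\begin{gather*}
 \E\Big[\Big(\sup_{Q(t,x)}u^{(f)}\Big)^k\,\Big|\,\cF_{t-1}\Big]\le
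 C(k)\Big(\sum_j\e^{-2|j|}m_j\Big)^k,\\
 \P\Big\{\inf_{Q(t,x+j)}u^{(f)}\ge m_j/A\,\Big|\,\cF_{t-1}\Big\}\ge\tfrac12.
\end{gather*}
These bounds, stationarity, and the subadditivity of $z\mapsto z^k$ give
\eqref{harnack2}. In \eqref{harnack}, the event that $m_j\le Ay\e^{|j|}$ for all $j$
contributes at most $C(k)\rho^{-k}$. If $|j|\le t^2$, then $\P\{m_j>Ay\e^{|j|}\}$ is at
most twice the supremum in \eqref{harnack}. For the other $j$ it is at most
$c\e^{-|j|}/y$, since $\E m_j\le c$.
\end{proof}

\subsection{A large deviations estimate}

For a constant $c>0$, let $I_c(\beta)$ be the right-hand side of \eqref{I} when
$u=u^{(c)}$.

\begin{proposition}\label{pr:LD}
The function $I_c$ is finite, nondecreasing, and locally Lipschitz on $\R$. It is
positive and strictly increasing on $[0,\infty)$. It is unchanged if $u^{(c)}(t,x)$ is
replaced by the supremum, or by the infimum, of $u^{(c)}$ over $Q(t,x)$.
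\end{proposition}

\begin{proof}
Let $I_{\sup}\le I_c\le I_{\inf}$ denote the three exponents. They are nonnegative and
nondecreasing, and they are finite by Lemma \ref{lem:grow}. The event
$\{m(u^{(c)}(t,\cdot))>\e^{\beta t}\}$ belongs to $\cF_t$ and contains
$\{\inf_{Q(t,0)}u^{(c)}>\e^{\beta t}\}$. On that event, run the equation for a further
time $\eps t$. Lemmas \ref{lem:grow} and \ref{lem:spread} give, for all $\eps>0$ and
$r\ge1$,
\begin{align}
 (1+\eps)\,I_{\inf}\Big(\frac{\beta+\eps r^2}{1+\eps}\Big)
 &\le I_{\inf}(\beta)+C_2r^3\eps,\label{up}\\
 (1+\eps)\,I_{\inf}\Big(\frac{\beta-\eps(C_1+1)}{1+\eps}\Big)
 &\le I_{\inf}(\beta).\label{down}
\end{align}
If $\beta<\beta'\le r^2-1$, then \eqref{up} with $\eps:=(\beta'-\beta)/(r^2-\beta')$
shows that $I_{\inf}(\beta')-I_{\inf}(\beta)\le C_2r^3(\beta'-\beta)$. So $I_{\inf}$ is
locally Lipschitz.

By \eqref{harnack}, $I_{\sup}(\beta)\ge\min\{I_{\inf}(\beta-\eta),k\eta\}$ for all
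$\eta>0$ and $k\ge1$. Let $k\to\infty$ and then $\eta\downarrow0$ to see that the three
exponents agree. Markov's inequality, F2, and F4 give
$I_c(0)\ge-\Lambda_\ell(\frac12)=\ell^4/64$. Strict monotonicity on $[0,\infty)$ now
follows from \eqref{down}.
\end{proof}

By continuity, a factor $\e^{o(t)}$ in the threshold $\e^{\beta t}$ does not affect
these exponents. The same is true in F4. We use this remark freely.

\subsection{Independence of the initial data}\label{sec:indep}

This subsection is devoted to the following.

\begin{proposition}\label{pr:indep}
The function $I_c$ does not depend on $c$.
\end{proposition}

Set $a_0:=\ell^4/300$ and $\delta:=a_0/(C_1+1)\in(0,1)$. Given $T\ge1$, define
$D_{j,r}:=[(j-r)T,(j+1+r)T]$. A \emph{pattern} is a finite, possibly empty, set $\Pi$
of pairs of integers $(j,r)$, with $|j|\le T+1$ and $r\ge1$, whose intervals $D_{j,r}$
are disjoint. Its \emph{size} is $|\Pi|:=\sum_{(j,r)\in\Pi}r^3$, and its
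\emph{profile} is
\[
 f_\Pi(x):=\1_{\{|x|\le T^2\}}\max\Big\{\e^{-a_0T}\,,
 \max_{(j,r)\in\Pi}\e^{5r^2T}\1_{\{|x-jT|\le4rT\}}\Big\}.
\]
The next two lemmas say that $|\Pi|T$ is, up to constant factors, the cost of the
profile $f_\Pi$.

\begin{lemma}\label{lem:cover}
Let $w$ be the solution that starts from the constant $\e^{a_0T}$. There is
$\kappa=\kappa(\ell,L)>0$ such that for all large $T$ one can find events
$A_\Pi\in\cF_T$ with the following properties. First,
$\P(A_\Pi)\le\e^{-\kappa|\Pi|T}$ for every pattern $\Pi$. Second, there is a.s.\ a
pattern $\Pi$ such that $A_\Pi$ occurs and $w(T,\cdot)\le f_\Pi$ on $[-T^2,T^2]$.
\end{lemma}

\begin{proof}
Let $W_j$ be the supremum of $w(T,\cdot)$ over $[jT,(j+1)T]$. Let $W_{j,r}$ be the same
supremum for the solution whose noise is restricted to $D_{j,r}$. Since
$4a_0<\ell^4/64$, we infer from \eqref{harnack2}, F2, and F4 that
$\E(W_j^{1/2})\le\e^{a_0T/2-4a_0T}$ for large $T$. Hence
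\begin{equation}\label{dissip}
 \P\big\{W_j>\tfrac14\e^{-a_0T}\big\}\le2\e^{-3a_0T}.
\end{equation}
Next let $r\ge2$, $r'\in\{r-1,r\}$, and $k\ge1$. By \eqref{sup},
\begin{equation}\label{scales}\begin{split}
 \P\big\{|W_j-W_{j,r'}|>2^{-r-1}\e^{-a_0T}\big\}
 &\le(T+1)\big[2^{r+1}\e^{2a_0T+Ck^2T-(r-1)^2T/12}\big]^k,\\
 \P\big\{W_j>\tfrac12\e^{r^2T}\big\}
 &\le(T+1)\big[2\e^{a_0T+Ck^2T-r^2T}\big]^k.
\end{split}\end{equation}
Take $k:=r/(10\sqrt C)$. There is an integer $r_*=r_*(\ell,L)\ge2$ such that, for all
$r\ge r_*$ and $T\ge1$, we have $k\ge1$ and both brackets are at most $\e^{-r^2T/20}$.
Define
\begin{align*}
 A_{j,r_*}&:=\big\{W_{j,r_*}>\tfrac12\e^{-a_0T}\big\},\\
 A_{j,r}&:=\big\{W_{j,r}>W_{j,r-1}+2^{-r}\e^{-a_0T}\big\}
 \cup\big\{W_{j,r}>\e^{r^2T}\big\}\qquad[r>r_*],
\end{align*}
and $A_{j,r}:=\varnothing$ for $r<r_*$. By \eqref{dissip} and \eqref{scales}, there is
$\kappa>0$ such that $\P(A_{j,r})\le\e^{-\kappa r^3T}$ for all $r$, once $T$ is large.
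The event $A_{j,r}$ depends only on the noise over $D_{j,r}$. So
$A_\Pi:=\bigcap_{(j,r)\in\Pi}A_{j,r}$ has the first property.

By the Borel--Cantelli lemma, a.s.\ $W_{j,r}\to W_j$ as $r\to\infty$, and $A_{j,r}$
occurs for only finitely many $r$. If it occurs for no $r$, then summing the
increments gives $W_j\le\e^{-a_0T}$. Otherwise call $j$ \emph{bad}, and let $r(j)$ be
the largest $r$ for which $A_{j,r}$ occurs. In that case
\[
 W_j\le W_{j,r(j)+1}+1\le\e^{(r(j)+1)^2T}+1\le\e^{5r(j)^2T}.
\]
Go through the bad $j$ with $|j|\le T+1$ in decreasing order of $r(j)$, and keep
$(j,r(j))$ whenever $D_{j,r(j)}$ is disjoint from the intervals already kept. This
produces a pattern $\Pi$ such that $A_\Pi$ occurs. For each bad $i$ in this range,
$D_{i,r(i)}$ meets some $D_{j,r}$ with $(j,r)\in\Pi$ and $r\ge r(i)$. Then
$|i-j|\le2r+1$, so every $x\in[iT,(i+1)T]$ satisfies $|x-jT|\le4rT$. The second
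property follows.
\end{proof}

\begin{lemma}\label{lem:build}
There is a constant $C_3$ such that for every $c>0$, all large $T$ (depending on $c$),
and all patterns $\Pi$,
\[
 \P\big\{u^{(c)}(\delta T,\cdot)\ge f_\Pi\big\}\ge\tfrac14\e^{-C_3|\Pi|T}.
\]
\end{lemma}

\begin{proof}
Let $s:=\delta T/2$, so that $a_0T=2(C_1+1)s$. Set
$R:=1+C_1+100C_1\delta^{-2}+10\delta^{-1}$, and consider the events
\begin{align*}
 E_0&:=\big\{u^{(c)}(s,\cdot)\ge\e^{-(C_1+1)s}\text{ on }[-T^2-1,T^2+1]\big\},\\
 E_{j,r}&:=\big\{u^{(c)}(s,\cdot)\ge\e^{Rr^2s}\text{ on }[jT,jT+1]\big\}.
\end{align*}
For large $T$, Lemma \ref{lem:spread} gives $\P(E_0)\ge1-CT^2\e^{-s}/c\ge\frac12$, and
Lemma \ref{lem:grow} gives $\P(E_{j,r})\ge\exp(-C_2(2R)^{3/2}r^3s)$ for all $j$ and $r$.
By F3, the event $E:=E_0\cap\bigcap_{(j,r)\in\Pi}E_{j,r}$ has probability at least
$\frac12\e^{-C_3|\Pi|T}$.

Condition on $\cF_s$ and suppose that $E$ occurs. Consider an interval $[x,x+1]$,
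with $x\in\Z$, that meets $[-T^2,T^2]$. We apply Lemma \ref{lem:spread} over the time
$s$, with $\eps=\e^{-s}$. If the maximum of $f_\Pi$ on the interval is $\e^{-a_0T}$, we
use the mass in $[x,x+1]$, and obtain the lower bound $\e^{-2(C_1+1)s}=\e^{-a_0T}$.
Otherwise the maximum is $\e^{5r^2T}$ for some $(j,r)\in\Pi$ with $|x-jT|\le5rT$. We
then use the mass in $[jT,jT+1]$, and obtain the lower bound
\[
 \exp\left(Rr^2s-s-C_1s-25C_1r^2T^2/s\right)\ge\e^{5r^2T}.
\]
In either case, $u^{(c)}(2s,\cdot)\ge f_\Pi$ on $[x,x+1]$ except with conditional
probability at most $\e^{-s}$. There are $O(T^2)$ such intervals, so for large $T$
all of these inequalities hold with conditional probability at least $\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:indep}]
Fix $\beta\in\R$ and $c>0$. For $\eta>0$ define
\[
 g(\eta):=\liminf_{t\to\infty}\,-t^{-1}\log
 \P\Big\{u^{(\e^{\eta t})}(t,0)>\e^{(\beta-\eta)t}\Big\}.
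\]
By F1, $g(\eta)$ increases to a limit $G\le I_c(\beta)<\infty$ as $\eta\downarrow0$.
Since $G$ does not involve $c$, it is enough to prove that $G\ge I_c(\beta)$.

Fix $\zeta,\eta>0$ and $M>2G/\kappa$. Let $\eps>0$ be small, put $T:=\eps t$ and
$y:=\frac12\e^{(\beta-a_0\eps)t}$, and let $w$ be as in Lemma \ref{lem:cover}. Then
$g(a_0\eps)$ is the exponent of $\P\{w(t,0)>2y\}$. We take $\eps$ so small that, for
all large $t$,
\begin{equation}\label{small}
 y\ge\e^{(\beta-\eta)t'}\quad\text{and}\quad5M^{2/3}\eps^{1/3}t\le\eta t'
 \qquad\text{whenever $t-T\le t'\le t$.}
\end{equation}

Suppose that at time $T$ we set $w$ to zero outside $[-T^2,T^2]$. By \eqref{pt}, this
changes $w(t,0)$ by at most $\exp(Ct-T^4/(2t))$ in $L^1(\P)$. The change therefore
exceeds $y$ with probability at most $\e^{-t^2}$ when $t$ is large. Let
$\Psi(f):=\P\{u^{(f)}(t-T,0)>y\}$, which is nondecreasing in $f$. The Markov property
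and Lemma \ref{lem:cover} give
\begin{equation}\label{sum}
 \P\{w(t,0)>2y\}\le\e^{-t^2}+\sum_\Pi\e^{-\kappa|\Pi|T}\Psi(f_\Pi)
 \le\e^{-t^2}+2\sup_\Pi\e^{-\kappa|\Pi|T/2}\Psi(f_\Pi).
\end{equation}
The second inequality holds for large $T$ because
$\sum_\Pi\e^{-\kappa|\Pi|T/2}\le\prod_{j,r}(1+\e^{-\kappa r^3T/2})\le2$, where the
product is over $|j|\le T+1$ and $r\ge1$. We distinguish three cases.
\begin{compactenum}[(a)]
\item If $|\Pi|T\le\zeta t$, then Lemma \ref{lem:build} and the Markov property give
\[
 \Psi(f_\Pi)\le4\e^{C_3\zeta t}\,\P\big\{u^{(c)}(t-T+\delta T,0)>y\big\}.
\]
\item If $\zeta t<|\Pi|T\le Mt$, then $r^2T\le M^{2/3}\eps^{1/3}t$ for all
$(j,r)\in\Pi$. Hence $\Psi(f_\Pi)\le\Psi(\e^{\eta(t-T)})$ by \eqref{small}.
\item If $|\Pi|T>Mt$, we use $\Psi\le1$.
\end{compactenum}
Insert these bounds in \eqref{sum} and use \eqref{small} to find that
\[
 G\ge g(a_0\eps)\ge\min\left\{(1-\eps)I_c(\beta-\eta)-C_3\zeta\,,\
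 (1-\eps)g(\eta)+\tfrac12\kappa\zeta\,,\ \tfrac12\kappa M\right\}.
\]
Let $\eps\downarrow0$ and then $\eta\downarrow0$. Since $I_c$ is continuous,
\[
 G\ge\min\left\{I_c(\beta)-C_3\zeta\,,\ G+\tfrac12\kappa\zeta\,,\
 \tfrac12\kappa M\right\}.
\]
The last two entries exceed $G$. Thus $G\ge I_c(\beta)-C_3\zeta$ for every $\zeta>0$.
\end{proof}

The solution $u$ lies between two solutions with constant initial functions.
Therefore the exponent $I$ of \eqref{I} equals $I_c$, for all $c$, $x$, and $u_0$.

\subsection{A lower bound}

Here and in the next subsection we follow the scheme of \cite[\S3]{KKX}, with
Proposition \ref{pr:LD} in place of the tail bounds of that paper.

\begin{proposition}\label{pr:LB}
Let $\beta\in\R$ and $\gamma>I(\beta)$. With probability one there are arbitrarily
large $t$ with the following property: every closed subinterval of $[0,\e^{t^2}]$ of
length $\e^{\gamma t}$ contains a point $x$ such that
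$\{x\}\times[t,t+1]\subseteq\mathscr{P}(\beta)$.
\end{proposition}

\begin{proof}
Let $c:=\inf u_0$, so that $u\ge u^{(c)}$. Choose $\beta'>\beta$ and $\gamma'$ with
$I(\beta')<\gamma'<\gamma$. By Proposition \ref{pr:LD} there are times $t_i\ge i$ such
that $\P\{\inf_{Q(t,0)}u^{(c)}>\e^{\beta't}\}\ge\e^{-\gamma't}$ for $t=t_i$.

Let $t=t_i$ be large. For $x\in3t^2\Z\cap[0,\e^{t^2}]$ put $D_x:=[x-t^2,x+t^2]$. By
\eqref{sup},
\begin{equation}\label{loc}
 \P\Big\{\sup_{Q(t,x)}\big|u^{(c)}-u^{(c,D_x)}\big|>\tfrac13\e^{\beta't}\Big\}
 \le\e^{-t^3/13}.
\end{equation}
So the independent events $\{\inf_{Q(t,x)}u^{(c,D_x)}>\frac23\e^{\beta't}\}$ each have
probability at least $\frac12\e^{-\gamma't}$. Let
$N:=\lfloor\e^{\gamma t}/(3t^2)\rfloor$. The probability that $N$ consecutive ones all
fail, or that one of the events in \eqref{loc} occurs, is at most
\[
 \e^{t^2}\left[\exp\left(-\tfrac12N\e^{-\gamma't}\right)+\e^{-t^3/13}\right].
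\]
This is summable over $i$. Since $\frac13\e^{\beta't}>\e^{\beta s}$ for all
$s\in[t,t+1]$ when $t$ is large, the Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{An upper bound}

\begin{proposition}\label{pr:UB}
Let $\beta\in\R$ and $\gamma<I(\beta)$. With probability one,
\[
 \Dimh[S_\vartheta(\mathscr{P}(\beta))]\le\max\{1\,,2-\vartheta\gamma\}
 \qquad\text{for all $\vartheta>0$.}
\]
\end{proposition}

\begin{proof}
For integers $i\ge1$ and $j$, call $Q(i,j)$ \emph{marked} if $u(t,x)>\e^{\beta t}$
somewhere in it. Since $u\le u^{(c)}$ for $c:=\sup u_0$, Proposition \ref{pr:LD} gives
\begin{equation}\label{marked}
 \sup_{j\in\Z}\P\{Q(i,j)\text{ is marked}\}=O(\e^{-\gamma i}).
\end{equation}
Let $N_{i,n}$ be the number of marked $Q(i,j)$ with $|j|\le\e^n+1$. The series
$\sum_{i,n\ge1}(in)^{-2}\e^{\gamma i-n}N_{i,n}$ has finite mean. Hence
$N_{i,n}\le\Xi\,(in)^2\e^{n-\gamma i}$ for all $i$ and $n$, where $\Xi<\infty$ a.s.

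Work on the event that $\Xi<\infty$, and let $\vartheta>0$. The image under
$S_\vartheta$ of $[j,j+1]\times[i,i+1]$ is covered by $O(\e^{i/\vartheta})$ unit
squares. It meets $\cS_n$ only if $i\le\vartheta n$ and $|j|\le\e^n+1$. Therefore
\[
 \nu^n_\rho\left(S_\vartheta(\mathscr{P}(\beta))\right)
 =O\Big(\e^{-n\rho}\sum_{1\le i\le\vartheta n}\e^{i/\vartheta}N_{i,n}\Big)
 =O\left(n^5\e^{n[\max\{1,2-\vartheta\gamma\}-\rho]}\right),
\]
which is summable when $\rho>\max\{1,2-\vartheta\gamma\}$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
The properties of $I$ follow from Propositions \ref{pr:LD} and \ref{pr:indep}.

Let $c:=\inf u_0$. The sequence $\{u^{(c)}(3,j)\}_{j\in\Z}$ is stationary and ergodic,
being a factor of the independent copies of the noise over the intervals $[j,j+1)$.
Also $\P\{u^{(c)}(3,0)>\e^{3\beta}\}>0$ by Lemma \ref{lem:grow}. So, a.s., the integers
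$j\ge1$ with $u^{(c)}(3,j)>\e^{3\beta}$ have positive density. Work on the event where
this, and the conclusions of Propositions \ref{pr:LB} and \ref{pr:UB}, hold for all
admissible rational $\beta$ and $\gamma$. Because $\mathscr{P}(\beta)$ is monotone in
$\beta$ and $I$ is continuous, it suffices to prove the formula on that event for
rational $\beta$ and all $\vartheta>0$.

Proposition \ref{pr:UB} gives the upper bound, and Lemma \ref{lem:geom}(b) gives the
lower bound $1$. Suppose that $\vartheta I(\beta)<\vartheta\gamma<\alpha<1$ with
$\gamma$ rational, and let $t$ be a large time given by Proposition \ref{pr:LB}. For
some integer $n$, the interval $[t,t+1]\cap(\vartheta(n-1),\vartheta n]$ has length at
least $\frac12(1\wedge\vartheta)$. Its image $Y_n$ under $s\mapsto\e^{s/\vartheta}$ lies
in $(\e^{n-1},\e^n]$ and has length at least $b\e^n$, where $b=b(\vartheta)>0$. Since
$t=\vartheta n+O(1)$, we have $\e^{\gamma t}\le\e^{\alpha n}$ and $\e^n\le\e^{t^2}$. By
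Lemma \ref{lem:geom}(a), the dimension is at least $2-\alpha$. Let
$\alpha\downarrow\vartheta I(\beta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:valley}]
If $\gamma>I(0)$, choose $\beta>0$ with $I(\beta)<\gamma$. By Proposition \ref{pr:LB},
a.s.\ $\mathscr{L}(t)\le\e^{\gamma t}$ for some arbitrarily large $t$. If
$0<\gamma'<\gamma<I(0)$, choose $\beta<0$ with $I(\beta)>\gamma$. By \eqref{marked} and
the Borel--Cantelli lemma, a.s.\ only finitely many squares $Q(i,j)$ with
$|j|\le\e^{\gamma'(i+1)}+1$ are marked. Hence $\mathscr{L}(t)\ge\e^{\gamma't}$ for all
large $t$.
\end{proof}

\section{Proof of Theorems \ref{th:bounds} and \ref{th:explicit}}

\subsection{A lower bound}

We begin with two consequences of F2. If $\lambda>\hi$, then
$\sigma(z)\le\lambda(z+z_0)$ on $\R_+$ for some $z_0>0$. The field $u^{(1)}+z_0$ solves
the equation with coefficient $\sigma((z-z_0)_+)$, which is at most $\lambda z$. Thus
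$\|u^{(1)}(t,0)\|_k\le(1+z_0)\|v_\lambda^{(1)}(t,0)\|_k$ for $k\ge1$. For $k<1$ we
compare $u^{(1)}$ with $v^{(1)}_\ell$ instead. Markov's inequality and F4 yield
\begin{equation}\label{cheb}
 I(\beta)\ge k\beta-\Lambda_{\hi}(k)\quad[k\ge1],\qquad
 I(\beta)\ge k\beta-\Lambda_\ell(k)\quad[0<k\le1].
\end{equation}
When $\sigma$ is asymptotically linear, the second bound can be sharpened.

\begin{proposition}\label{pr:renewal}
Suppose that $\sigma(z)/z\to\lambda$ as $z\to\infty$. Then
\[
 I(\beta)\ge k\beta+\min\{-\Lambda_\lambda(k)\,,I(0)\}
 \qquad\text{for all $\beta>0$ and $k\in(0,1)$.}
\]
\end{proposition}

\begin{proof}
Write $v:=v_\lambda$, $\Lambda:=\Lambda_\lambda(k)$, and
$N(f):=\int\e^{-|y|}f(y)\,\d y$. Note that $N(p_T*f)\le2\e^{T/2}N(f)$. Fix $\eps>0$.
For a large $H$, to be chosen, set
\[
 N_t:=N(u^{(1)}(t,\cdot)),\qquad U(t):=\E\big[N_t^k\,;N_t>H\big].
\]
We will bound $U(t+T)$ in terms of $U(t)$, for a suitable fixed $T$.

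\emph{Step 1: The linear equation.} Let $\omega_j$ be the supremum of
$\E[N(v^{(g)}(T,\cdot))^k]$ over all $g$ that are supported in $[j,j+1]$ and have
integral one. For such $g$, summing \eqref{sup} over unit intervals shows that
$\E\sup_xv^{(g)}(1,x)\le C$. Linearity, F1, \eqref{harnack2}, and F4 then give
\[
 \omega_j\le C\,\E\big[N(v^{(1)}(T-1,\cdot))^k\big]\le\e^{\Lambda T+o(T)}
 \qquad\text{as $T\to\infty$.}
\]
By Jensen's inequality, also $\omega_j\le(C\e^{T/2-|j|})^k$. Use the first bound for
$|j|\le T^2$ and the second for the other $j$. It follows that we can fix $T$ with
$2\e\sum_j\omega_j\le\frac12\e^{(\Lambda+\eps)T}$.

\emph{Step 2: The event $\{N_t>H\}$.} For all $H'\ge H$ we have
$|\sigma_{H'}(z)-\lambda z|\le\eps_H(1+z)$ on $\R_+$, where $\eps_H\to0$ as
$H\to\infty$. Suppose that $H<N(f)<\infty$. Rescale by $N(f)$, as in \eqref{scale},
and apply \eqref{pt} in case (iii) to see that
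\[
 \E N\big(|u^{(f)}-v^{(f)}|(T,\cdot)\big)\le C(T)\eps_HN(f).
\]
Fix $H\ge1$ with $(C(T)\eps_H)^k\le\frac12\e^{(\Lambda+\eps)T}$. Let $m_j$ be the mass
of $u^{(1)}(t,\cdot)$ in $[j,j+1]$. Because $v^{(f)}$ is linear in $f$ and
$z\mapsto z^k$ is subadditive,
\[
 \E\big[N_{t+T}^k\mid\cF_t\big]\le
 \sum_j\omega_jm_j^k+\tfrac12\e^{(\Lambda+\eps)T}N_t^k
 \qquad\text{on $\{N_t>H\}$.}
\]
Now $m_j\le\e N'$, where $N':=N(u^{(1)}(t,\cdot+j))$ has the same law as $N_t$.
Splitting according to whether $N'>H$, we get
\[
 \E\big[m_j^k\,;N_t>H\big]\le\e\big(U(t)+H^k\P\{N_t>H\}\big)\le2\e U(t).
\]
Consequently, $\E[N_{t+T}^k\,;N_t>H]\le\e^{(\Lambda+\eps)T}U(t)$.

\emph{Step 3: The event $\{N_t\le H\}$.} Choose $\eta>0$ with $I(-\eta)>I(0)-\eps$, and
then $q\ge1$ with $q\eta\ge I(0)$. By \eqref{pt} and Minkowski's inequality,
$\E[N_{t+T}^q\mid\cF_t]\le C(q,T)N_t^q$. Since $z^k\le z^q$ for $z>H$,
\[
 \E\big[N_{t+T}^k\,;N_{t+T}>H\ge N_t\big]\le
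 C(q,T)\left(\e^{-q\eta t}+H^q\,\P\{N_t>\e^{-\eta t}\}\right).
\]
The part of $N_t$ that comes from $|y|>t^2$ has mean $2\e^{-t^2}$. So, for large $t$,
\[
 \P\{N_t>\e^{-\eta t}\}\le
 3t^2\,\P\Big\{\sup_{Q(t,0)}u^{(1)}>\tfrac14\e^{-\eta t}\Big\}+4\e^{\eta t-t^2},
\]
and this is $O(\e^{-(I(0)-\eps)t})$ by Proposition \ref{pr:LD}.

Steps 2 and 3 give $U(t+T)\le\e^{(\Lambda+\eps)T}U(t)+O(\e^{-(I(0)-\eps)t})$. Also $U$
is bounded, because $\E N_t=2$. By iteration,
\[
 \limsup_{t\to\infty}t^{-1}\log U(t)\le\max\{\Lambda\,,-I(0)\}+\eps.
\]
If $\inf_{Q(t,0)}u^{(1)}>\e^{\beta t}$, then $N_t>\e^{\beta t-1}$, which exceeds $H$ for
large $t$. That event therefore has probability at most $\e^{1-k\beta t}U(t)$. Apply
Proposition \ref{pr:LD} and let $\eps\downarrow0$.
\end{proof}

\subsection{An upper bound}

\begin{proposition}\label{pr:steer}
For all $\beta\ge0$ and $\theta\in[0,1]$,
\begin{equation}\label{steer}
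 I(\theta\beta)\le(1-\theta)I(0)+
 \theta\max\left\{J_{\lo}(\beta)\,,J_{\hi}(\beta)\right\}.
\end{equation}
If $\sigma(z)/z\to\mu$ as $z\downarrow0$, then also $I(0)\le J_\mu(0)$.
\end{proposition}

We will repeatedly restart the equation from a multiple of $\chi:=\1_{[0,1]}$, a device
that goes back to Mueller \cite{Mueller}. The following lemma supplies a fast step
and a slow step.

\begin{lemma}\label{lem:step}
Let $\ell\le\lambda_1\le\lambda_2\le L$, $\beta\ge0$, and
$\Gamma>\max_{i=1,2}J_{\lambda_i}(\beta)-\beta$. There exist $T,R,\eps_0>0$ with the
following property. If $\sigma\in\Sigma$ satisfies
\begin{equation}\label{sandwich}
 \lambda_1z-\eps_0(1+z^2)\le\sigma(z)\le\lambda_2z+\eps_0(1+z^2)\qquad[z\ge0],
\end{equation}
then there are nonrandom $b_1\in[\beta,R]$, $b_2\in[-R,\beta]$, and $x_1,x_2\in\R$ such
that
\[
 \P\big\{u^{(\chi)}(T,\cdot)\ge\e^{b_iT}\text{ on }[x_i,x_i+1]\big\}
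 \ge\e^{-(b_i+\Gamma)T}\qquad[i=1,2].
\]
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1)$ so that $\Gamma_0:=\max_iJ_{\lambda_i}(\beta+\eps)-\beta$ satisfies
$\Gamma_0+2\eps<\Gamma$. Put $K:=\e^{(\beta+\eps)T}$, with $T$ large. By linearity,
$v^{(1)}_{\lambda_i}(T,0)$ is a sum over $j\in\Z$ of terms that are distributed as
$v^{(\chi)}_{\lambda_i}(T,j)$. The terms with $|j|>T^2$ have total mean at most
$\e^{-T^2}$. By F4 and a union bound, there is an integer $j_i$ such that
\[
 \P\big\{v^{(\chi)}_{\lambda_i}(T,j_i)>2K\big\}\ge
 \e^{-J_{\lambda_i}(\beta+\eps)T-o(T)}\ge K^{-1}\e^{-\Gamma_0T}.
\]

Suppose first that \eqref{sandwich} holds with $\eps_0=0$, and let
$X_i:=u^{(\chi)}(T,j_i)$. Apply F2 to the functions $(z-K)_+$ and $z\wedge K$ to obtain
\[
 \int_K^\infty\P\{X_1>y\}\,\d y\ge\e^{-\Gamma_0T},\qquad
 \int_0^K\P\{X_2>y\}\,\d y\ge\e^{-\Gamma_0T}.
\]
Because $\E(X_1^2)\le\e^{CT}$, we can fix $R>\beta+1$, independently of $T$ and $\sigma$,
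so that the ranges $y>\e^{RT}$ and $y<\e^{-(R-1)T}$ each contribute at most
$\frac12\e^{-\Gamma_0T}$. The integral of $\d y/y$ over the remaining range is at most
$2RT$. Hence there are $y_1\in[K,\e^{RT}]$ and $y_2\in[\e^{-(R-1)T},K]$ such that
\[
 y_i\,\P\{X_i>y_i\}\ge\e^{-\Gamma_0T}/(4RT).
\]
Define $b_i$ by $y_i=\e^{(b_i+\eps)T}$. Then $b_1\in[\beta,R]$ and $b_2\in[-R,\beta]$.
Apply \eqref{harnack} with $y=2\e^{b_iT}$, $\rho=\frac12\e^{\eps T}$, and
$k>(R+\Gamma)/\eps$. For large $T$, uniformly in $\sigma$, we obtain points $x_i$ with
\[
 \P\Big\{\inf_{Q(T,x_i)}u^{(\chi)}>2\e^{b_iT}\Big\}\ge2\e^{-(b_i+\Gamma)T}.
\]
Fix such a $T$.

In the general case, apply this conclusion to the coefficient $\tilde\sigma\in\Sigma$
that equals $(\sigma(z)\vee\lambda_1z)\wedge\lambda_2z$ on $\R_+$ and $\sigma$
elsewhere. Let $\eps_0$ be small. By \eqref{sup} in case (iv), the two solutions
differ by more than $\e^{-RT}$ on $Q(T,x_i)$ with probability at most
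$\e^{-(R+\Gamma)T}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:steer}]
Use Lemma \ref{lem:step} with $\lambda_1=\lo$ and $\lambda_2=\hi$. The coefficient
$\sigma_H$ satisfies \eqref{sandwich} for all large $H$. Start from a large height
$H_0$, and define $H_{n+1}:=H_n\e^{b_iT}$, where $b_1,b_2$ are the numbers attached to
$\sigma_{H_n}$. We take $i=1$ if $H_n\le H_0\e^{\beta nT}$, and $i=2$ otherwise. By
induction,
\begin{equation}\label{track}
 |\log(H_n/H_0)-\beta nT|\le2RT\qquad\text{for all $n\ge0$.}
\end{equation}
In particular $H_n\ge H_0\e^{-2RT}$, so the lemma applies at every step. The step from
$H_n$ to $H_{n+1}$ succeeds with probability at least $(H_n/H_{n+1})\e^{-\Gamma T}$. By
F1, \eqref{scale}, and translation invariance, there are nonrandom points $z_n$ such
that
\begin{equation}\label{chain}
 \P\big\{u^{(H_0\chi)}(nT,z_n)\ge H_0\e^{\beta nT-2RT}\big\}
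 \ge\frac{H_0}{H_n}\e^{-\Gamma nT}\ge\e^{-(\beta+\Gamma)nT-2RT}.
\end{equation}

Let $\eta>0$ and $\theta\in(0,1)$. By Proposition \ref{pr:LD},
$\P\{u^{(1)}(t,\cdot)\ge\e^{\eta t}\chi\}\ge\e^{-I(\eta)t-o(t)}$ along a sequence
$t\to\infty$. Continue from time $t$ by means of \eqref{chain}, with $H_0:=\e^{\eta t}$
and $nT=\theta t/(1-\theta)+O(1)$. Since $u^{(1)}$ is stationary in space,
\[
 I\big((1-\theta)\eta+\theta\beta\big)\le(1-\theta)I(\eta)+\theta(\beta+\Gamma).
\]
Let $\eta\downarrow0$ and minimize over $\Gamma$. This gives \eqref{steer} for
$\theta\in(0,1)$, and for the endpoints by continuity.

If $\sigma(z)/z\to\mu$ as $z\downarrow0$, then $\sigma_H$ satisfies \eqref{sandwich}
with $\lambda_1=\lambda_2=\mu$ for all small $H$. Repeat the construction with
$\beta=0$, $\Gamma>J_\mu(0)$, and a small fixed $H_0$. By \eqref{track}, every $H_n$ is
small. Thus \eqref{chain} holds again, and shows that $I_{H_0}(0)\le\Gamma$. By
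Proposition \ref{pr:indep}, $I(0)\le J_\mu(0)$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{th:bounds}]
The upper bound is \eqref{steer} with $\theta=1$. Optimizing \eqref{cheb} gives
$I(\beta)\ge J_{\hi}(\beta)$ if $\beta\ge\hi^4/12$, and $I(\beta)\ge J_\ell(\beta)$ if
$\beta\le\ell^4/12$. In the remaining range, the choice $k=1$ gives
$I(\beta)\ge\beta=J_\lambda(\beta)$ with $\lambda:=(12\beta)^{1/4}\in[\ell,\hi]$. The
last assertion holds because $\lambda\mapsto J_\lambda(\beta)$ decreases as long as
$\lambda^4\le12\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
By Theorem \ref{th:bounds}, $J_\ell(0)\le I(0)\le J_\lambda(0)=\lambda^4/(36\sqrt3)$. On
$[1/\sqrt3,1]$ the function $-\Lambda_\lambda$ decreases strictly from $J_\lambda(0)$ to
zero. So $k_\sigma$ exists and is unique.

Proposition \ref{pr:renewal} and \eqref{cheb} show that
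$I(\beta)\ge k\beta-\Lambda_\lambda(k)$ for all $\beta>0$ and $k\ge k_\sigma$. Since
$\beta_\sigma=\Lambda_\lambda'(k_\sigma)$, the maximum over these $k$ is the right-hand
side of \eqref{phase}. Conversely, $I\le J_\lambda$ by Theorem \ref{th:bounds}. Also
$J_\lambda(\beta_\sigma)=k_\sigma\beta_\sigma+I(0)$, so \eqref{steer} gives
$I(\theta\beta_\sigma)\le I(0)+k_\sigma\theta\beta_\sigma$ for all $\theta\in[0,1]$.
This proves \eqref{phase}.

Finally, suppose that $\sigma(z)/z\to\ell$ at zero or at infinity. Then
$I(0)\le J_\ell(0)$ by Proposition \ref{pr:steer}, and therefore
$I(0)=\ell^4/(36\sqrt3)$.
\end{proof}

\appendix
\section{A table of constants}
Each of the following depends only on $(\ell,L)$.
\begin{center}
\begin{tabular}{|c||c|}\hline
{\bf Constant}&{\bf Source}\\\hline\hline
$C_1$&Lemma \ref{lem:spread}\\\hline
$C_2$&Lemma \ref{lem:grow}\\\hline
$a_0$, $\delta$&Beginning of \S\ref{sec:indep}\\\hline
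$\kappa$&Lemma \ref{lem:cover}\\\hline
$C_3$&Lemma \ref{lem:build}\\\hline
\end{tabular}
\end{center}

\end{document}
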